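\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abar}{\bar{\alpha}}
\newcommand{\Ln}{\check{n}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\size}{\operatorname{size}}

\title{The Linear Term of Order-3 Davenport-Schinzel Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_s(n)$ be the maximum length of an order-$s$ Davenport-Schinzel sequence over $n$ symbols. The first nonlinear order is $s=3$, where work of Hart and Sharir, Klazar, Nivasch, and Pettie led to the estimate $\lambda_3(n)=2n\alpha(n)+O(n)$. No expression in the integer-valued inverse-Ackermann function $\alpha$ alone can be more accurate.

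We determine $\lambda_3(n)$ to within $o(n)$, for all $n$. We prove that
\[
\lambda_3(n)=2n\abar(n)+4n+o(n),
\]
where $\abar(n)$ is a rational number within $1/2$ of $\alpha(n)$, given by an explicit recurrence. It follows that the limit points of $\lambda_3(n)/n-2\alpha(n)$ fill the interval $[3,5]$. At the entries of Ackermann's table the linear term has a closed form involving central binomial coefficients.
\end{abstract}

\section{Introduction}

Take $n$ continuous univariate functions, any two of which agree at most $s$ times, and list them in the order in which they appear on their lower envelope. The list has no immediate repetition and no alternating subsequence $abab\cdots$ of length $s+2$. Sequences with these two properties are {\em Davenport-Schinzel sequences of order $s$}~\cite{DS65}. Their maximum length $\lambda_s(n)$ bounds the complexity of many geometric structures~\cite{SA95}. Order 3, where the forbidden pattern is $ababa$, is the first order at which $\lambda_s$ is nonlinear, and it is the one that governs envelopes of line segments~\cite{WS88}. This paper finds the second term in its asymptotic expansion.

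\subsection{Notation and Terminology}

The length of a sequence $S$ is $|S|$ and the number of its distinct symbols is $\|S\|$. A pattern such as $ababa$ always refers to a subsequence, not necessarily contiguous, on distinct symbols. A {\em repetition} is a pair of adjacent equal symbols, and a {\em block} is a sequence of distinct symbols. Logarithms are binary.

We use the version of Ackermann's function from~\cite{Pettie15}:
\[
a_{1,j}=2^j,\qquad a_{i,1}=2,\qquad a_{i,j+1}=w\cdot a_{i-1,w}\quad\mbox{where } w=a_{i,j}\mbox{ and } i\ge2.
\]
Its inverse is $\alpha(n)=\min\{i \mid a_{i,3}\ge n\}$. We abbreviate $\alpha(n)$ to $\alpha$.

\subsection{A Brief History of $\lambda_3$}

Davenport and Schinzel~\cite{DS65} proved $\lambda_3(n)=O(n\log n)$, and Szemer\'edi~\cite{Sz74} improved this to $O(n\log^\star n)$. Hart and Sharir~\cite{HS86} found the order of growth, $\Theta(n\alpha(n))$. The leading constant was settled by Klazar's upper bound $2n\alpha(n)+O(n\sqrt{\alpha(n)})$~\cite{Klazar99} and Nivasch's lower bound $2n\alpha(n)-O(n)$~\cite{Nivasch10}. Pettie~\cite{Pettie15} then reduced the error in the upper bound to $O(n)$. His main theorem, which incorporates~\cite{ASS89,Nivasch10}, gives
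\begin{equation}\label{eq:known}
\lambda_s(n)=\begin{cases}
2n\alpha(n)+O(n) & s=3\\
\Theta(n2^{\alpha(n)}) & s=4\\
\Theta(n\alpha(n)2^{\alpha(n)}) & s=5\\
n\cdot 2^{(1+o(1))\alpha^t(n)/t!} & s\ge6,\ t=\lfloor\frac{s-2}{2}\rfloor.
\end{cases}
\end{equation}
Later work on $\lambda_s(n)$ has concentrated on orders that grow with $n$~\cite{WP,Geneson26}.

The first line of (\ref{eq:known}) has been regarded as final, for a reason discussed in~\cite[Remark 1.1]{Pettie15}. The function $2n\alpha(n)$ jumps by about $2n$ whenever $\alpha$ increases, while $\lambda_3(n)/n$ moves in tiny steps. To do better one has to find out {\em how} $\lambda_3(n)/n$ climbs from one value of $\alpha$ to the next.

\subsection{New Results}

The answer depends on a sequence of inverse-Ackermann values attached to $n$.

\begin{definition}\label{def:abar}
Suppose $\alpha(n)\ge4$. The {\em descent} of $n$ is the sequence $n=n_0,n_1,\ldots,n_J$ given by
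\[
\kappa_h=\alpha(n_h),\qquad n_{h+1}=\min\{j \mid a_{\kappa_h-2,\,j}\ge n_h\},
\]
and stopped at the first $J$ with $\kappa_J\le3$. For real $x$ and $0\le p,q<J$ define, by induction on $p+q$,
\[
B_x(p,q)=\kappa_p-x+\sum_{0\le h<q}\max\{0,\,B_x(h,p)\}.
\]
Then $\abar(n)$ is the least $x$ such that
\begin{equation}\label{eq:abar}
B_x(p,p)\le\min\left\{1,\frac{\alpha(n)}{p}\right\}-\frac12\qquad\mbox{for all } 0\le p<J,
\end{equation}
where the minimum is 1 when $p=0$.
\end{definition}

Each $B_x(p,p)$ is continuous, piecewise linear, and strictly decreasing in $x$, so $\abar(n)$ exists and makes one of the inequalities tight. The inequality for $p=0$ forces $x\ge\alpha-\frac12$, and all the inequalities hold at $x=\alpha+\frac12$. Hence $|\abar(n)-\alpha(n)|\le\frac12$.

\begin{theorem}\label{thm:main}
The maximum length of a repetition-free, $ababa$-free sequence over $n$ symbols is
\[
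\lambda_3(n)=2n\abar(n)+4n+O\left(\frac{n\log\alpha(n)}{\alpha(n)}\right).
\]
\end{theorem}

Both the upper and the lower bound are new. At the entries of Ackermann's table the recurrence can be solved in closed form.

\begin{corollary}\label{cor:table}
As $i\to\infty$, uniformly for $3\le j\le2^{i+2}$,
\[
\frac{\lambda_3(a_{i,j})}{a_{i,j}}=2i+6-\frac{2}{\binom{2j-4}{j-2}}+\max\left\{0,\,1-\frac{2i}{j}\right\}+O\left(\frac{\log i}{i}\right).
\]
The set of limit points of $\lambda_3(n)/n-2\alpha(n)$ is exactly $[3,5]$.
\end{corollary}

Thus along row $i$ the average multiplicity of a symbol is about $2i+5$, $2i+5\frac23$, $2i+5\frac9{10},\ldots$ in columns $3,4,5,\ldots$. It stalls at $2i+6$ until column $2i$ and then rises along a hyperbola to $2i+7$, the value at $a_{i+1,3}$.

\subsection{Organization}

Section~\ref{sec:tour} describes the proof informally. Section~\ref{sec:basic} collects the tools and interprets $\abar$ in terms of labeled trees. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds of Theorem~\ref{thm:main}, and Section~\ref{sec:cor} derives Corollary~\ref{cor:table}. Open problems are in Section~\ref{sec:open}. Routine estimates of Ackermann's function are deferred to Appendix~\ref{app}.

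\section{A Tour of the Proof}\label{sec:tour}

Sort the symbols of a sequence into {\em layers} by how far they spread, layer $h$ holding those whose spread lies roughly between $n_{h+1}$ and $n_h$. If layer $h$ is considered in isolation, known methods show that its symbols can occur $2\kappa_h$ times on average, and essentially no more. Our upper bound starts from the classification of symbols as local or global, and as first, middle, or last, due to~\cite{HS86,ASS89}. Like Pettie's derivation trees~\cite{Pettie15}, it looks at all scales at once.

The rest of the linear term arises where the ends of symbols from different layers meet. Suppose $d$ is about to end, $b$ is about to begin, and $y$ is some third symbol passing by. Then $y\,d\,b$ can be replaced with $y\,dbdb\,y$, a gain of 3. A cluster of $r$ ends can gain as much as $2r-1$, but only if its symbols come from suitably many layers. The clusters that attain $2r-1$ are described by pairs of trees, and $B_x$ optimizes over these trees. Large clusters waste less, yet they must draw on deep layers, where $\kappa_h$ is smaller. The main new ingredient of the upper bound, Lemma~\ref{lem:interval}, shows that no other kind of cluster does better.

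One more effect appears when there are very many layers of equal quality. A single extra symbol $y$ can then hold a long row of clusters open, which earns two more occurrences per cluster. Since $y$ could have occurred about $2\alpha$ times elsewhere, this pays only for a row of more than about $\alpha$ clusters. That is the source of the term $\alpha/p$ in (\ref{eq:abar}).

\section{Basic Tools}\label{sec:basic}

From now on $n$ is large enough that $\alpha$ exceeds a suitable absolute constant. We use two published results. One is $\lambda_3(n)=O(n\alpha(n))$~\cite{HS86}. The other is the case $s=3$, $c=1$ of Pettie's bound for blocked sequences.

\begin{lemma}[{\cite[Lemma 5.3 and Appendix B]{Pettie15}}]\label{lem:blocked}
Let $k,j\ge1$ and $m\le a_{k,j}$. An $ababa$-free concatenation of $m$ blocks over $N$ symbols has length at most $(2k+2)N+(3k-2)j(m-1)$.
\end{lemma}

The next lemma is proved in Appendix~\ref{app}.

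\begin{lemma}\label{lem:descent}
We have $2^{\kappa_h}<n_{h+1}<n_h$ for all $h<J$, so the $\kappa_h$ are non-increasing. Moreover $J<2^{\alpha+2}$. If $n=a_{i,j}+1$ with $i\ge3$ and $3\le j\le2^{i+2}$, then $\kappa_h=i+1$ for $h<j-2$ and $n_{j-2}=2^{i+1}+1$.
\end{lemma}

\subsection{Labeled Trees}

A {\em $(p,q)$-tree} consists of a root labeled $p$ whose children have distinct labels in $\{0,\ldots,q-1\}$, such that the subtree at a child labeled $h$ is an $(h,p)$-tree. By induction, the largest $(p,q)$-tree has $\binom{p+q+1}{q}$ nodes. If all non-root labels of a tree are less than $m$, then relabeling the root with any $p'\ge m$ gives a $(p',q')$-tree for every $q'\ge m$.

Given $x$, a node labeled $h$ has weight $\omega_h=\kappa_h-x$, and $\wt(T)$ is the total weight of $T$. Then $B_x(p,q)$ is the maximum weight of a $(p,q)$-tree. It is attained by the tree $T_x(p,q)$ whose root has the subtrees $T_x(h,p)$, for those $h<q$ with $B_x(h,p)>0$. Both $B_x(p,q)$ and $T_x(p,q)$ grow with $q$. Let $\tau=\tau(x)$ be the least $h$ with $B_x(h,h)\le0$, or $J$ if there is none.

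\begin{lemma}\label{lem:trees}
\begin{enumerate}
\item All non-root labels of $T_x(p,q)$ are less than $\tau$.
\item If $p\ge\tau$ then $B_x(p,q)\le B_x(p,p)=B_x(\tau,\tau)-(\kappa_\tau-\kappa_p)\le0$ for every $q$.
\item If $h<\tau$ then $|T_x(h,h)|\ge2^h$.
\end{enumerate}
\end{lemma}

\begin{proof}
If Part 1 fails, take a deepest non-root node with label at least $\tau$. Its subtree has positive weight. Relabeling that node with $\tau$ does not decrease the weight and yields a $(\tau,\tau)$-tree, contradicting $B_x(\tau,\tau)\le0$. For Part 2, relabel the root of $T_x(p,q)$ with $\tau$ and the root of $T_x(\tau,\tau)$ with $p$. For Part 3, note that $B_x(g,h)\ge B_x(g,g)>0$ for $g<h$, so $|T_x(h,h)|\ge1+\sum_{g<h}|T_x(g,g)|$.
\end{proof}

\subsection{Two Certificates}

The upper bound needs a system of prices, and the lower bound needs one good tree. To state the first, we add a dummy label $-1$ and define, for $0\le p,q<J$,
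\[
W(p,q)=B_x(p,q)+B_x(q,p),\qquad W(p,-1)=W(-1,p)=\omega_p .
\]
The pair $(-1,-1)$ is never used. If $-1\le q'<q$ and $p\ge 0$, the recurrence for $B_x$ gives $W(p,q')\le B_x(p,q'+1)\le B_x(p,q)$. Therefore
\begin{equation}\label{eq:super}
W(p,q')+W(p',q)\le W(p,q)\qquad\mbox{whenever } p'<p \mbox{ and } q'<q .
\end{equation}

\begin{lemma}\label{lem:prices}
Let $x=\abar(n)+\epsilon$ with $1/\alpha\le\epsilon\le1/2$. There are $\pi_0,\ldots,\pi_{J-1}\in[0,1]$ with
$\sum_h\pi_h\le(1-\epsilon)\alpha+\log\alpha+1$ such that, setting $\pi_{-1}=1$,
\begin{equation}\label{eq:price}
W(p,q)\le\pi_p+\pi_q-1\qquad\mbox{for all pairs } (p,q)\ne(-1,-1).
\end{equation}
\end{lemma}

\begin{proof}
Put $\pi_h=1$ for $h<\tau$ and $\pi_h=\max\{0,B_x(h,h)+\frac12\}$ for $h\ge\tau$. By (\ref{eq:abar}), $B_x(h,h)\le\pi_h-\frac12$ for every $h\ge0$. To check (\ref{eq:price}) assume $q\le p$. If $q=p$ or $q\ge\tau$, then $W(p,q)\le B_x(p,p)+B_x(q,q)$ by Lemma~\ref{lem:trees}(2). Otherwise $\pi_q=1$ and $W(p,q)\le B_x(p,p)\le\pi_p$.

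If $\tau\ge1$, the tree $T_x(\tau-1,\tau-1)$ has positive weight and at least $2^{\tau-1}$ nodes. With $\abar(n)$ in place of $x$ its weight would exceed $\epsilon2^{\tau-1}$, so $2^\tau<1/\epsilon$ by (\ref{eq:abar}). Thus $\tau\le\log\alpha$.

The $\kappa_h$ are integers. Hence, by Lemma~\ref{lem:trees}(2), the indices $h\ge\tau$ with $\pi_h>0$, if any, form an interval $[\tau,p]$ on which $\pi_h$ has a constant value $\pi\le\frac12$. By (\ref{eq:abar}) we have $p(\pi+\epsilon)\le\alpha$, so $p\pi(1+2\epsilon)\le\alpha$ and $p\pi\le(1-\epsilon)\alpha$. Finally, $\sum_h\pi_h\le\tau+1+p\pi$.
\end{proof}

\begin{lemma}\label{lem:goodtree}
Let $x=\abar(n)$ and $H=\lceil\log\alpha\rceil$. There is a $p<J$ with $\kappa_p\ge\alpha/2$, and a $(p,p)$-tree $T$ with at most $4\alpha^2$ nodes and all non-root labels less than $H$, such that either
\[
\mbox{\em (a)}\ \ \wt(T)\ge\frac12-\frac{|T|}{\alpha},\qquad\mbox{or}\qquad
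\mbox{\em (b)}\ \ p>\alpha\ \mbox{ and }\ \wt(T)=\frac{\alpha}{p}-\frac12 .
\]
\end{lemma}

\begin{proof}
We take $T=T_x(p,p)$. If $\tau>H$, let $p=H$. Then $\wt(T)>0$ and $|T|\ge\alpha$, so (a) holds. If $\tau\le H$, choose $p$ for which (\ref{eq:abar}) is tight. Then (a) holds if $p\le\alpha$, and (b) holds otherwise.

In both cases $\wt(T)\ge-\frac12$, and the non-root labels are less than $m=\min\{p,\tau\}\le H$. Hence $|T|\le\binom{2m+1}{m}\le4\alpha^2$. The subtree at a child $h$ of the root weighs at most
\[
B_x(h,m)=B_x(h,h)+\sum_{h\le g<m}\max\{0,B_x(g,h)\}\le\frac{H+1}{2},
\]
because $B_x(g,h)\le B_x(g,g)\le\frac12$ for $g\ge h$. Thus $\omega_p\ge-O(H^2)$, and $\kappa_p\ge\alpha/2$.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

Let $S$ be an order-3 Davenport-Schinzel sequence with $\|S\|=n$ and $|S|=\lambda_3(n)$. A {\em return} is a pair of consecutive occurrences of one symbol, so $|S|$ is $n$ plus the number of returns. A return {\em encloses} the occurrences strictly between its two ends, of which there is at least one. Since $S$ is $ababa$-free:
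\begin{equation}\label{eq:star}
\mbox{a return that encloses an occurrence of $c$ encloses the first or the last occurrence of $c$.}
\end{equation}
Throughout this section $x$ and the $\pi_h$ are as in Lemma~\ref{lem:prices}. We choose $\epsilon$ at the end.

\subsection{Layers}

Let $P=8^\alpha$ and let $\ell_h$ be the power of two in $[Pn_h,2Pn_h)$, for $0\le h\le J$. Cutting $S$ after every $\ell_h$ positions divides it into {\em $h$-intervals}. These partitions are nested, and there is just one $0$-interval. The $J$-intervals are called {\em windows}.

A symbol is {\em local} if it is confined to one window. Any other symbol $a$ belongs to a unique {\em layer} $h=h(a)<J$, meaning that it is confined to an $h$-interval but not to an $(h+1)$-interval. Let $\Ln$ be the number of local symbols and $N_h$ the number of symbols in layer $h$.

A return of a layer-$h$ symbol is {\em inner} if it lies in one $(h+1)$-interval $Z$, and {\em outer} otherwise. A layer-$h$ symbol occurring in $Z$ has {\em class} first, last, or middle in $Z$, according to whether $Z$ contains its first occurrence, its last, or neither. An inner return is {\em free} if it encloses a symbol of the same layer and the same class.

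\begin{lemma}\label{lem:layers}
In layer $h$ the following hold.
\begin{enumerate}
\item $N_h$ plus the number of outer returns is at most $(2\kappa_h-2)N_h+3\alpha|S|/P$.
\item There are at most $2N_h$ free returns.
\item Two non-free inner returns of the same class never overlap. In particular, at most $3|S|/P$ non-free inner returns cross a boundary between windows.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep one occurrence of each layer-$h$ symbol in each $(h+1)$-interval where it appears. The number of occurrences kept is the quantity in Part 1. Within an $h$-interval they form $m\le\ell_h/\ell_{h+1}\le n_h\le a_{\kappa_h-2,\,n_{h+1}}$ blocks. Apply Lemma~\ref{lem:blocked} to each $h$-interval. The terms $m-1$ add up to at most $|S|/(Pn_{h+1})$, which gives Part 1.

By (\ref{eq:star}), no return of class middle is free. In a free return of class first, consider the earliest enclosed occurrence of the same layer and class. Its symbol occurs again after $Z$, so by (\ref{eq:star}) it is a first occurrence. It determines the return, so there are at most $N_h$ such returns. Class last is symmetric.

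If two inner returns of the same layer and class overlap, the one that starts earlier encloses the start of the other and is therefore free.
\end{proof}

Call a return of a non-local symbol {\em ordinary} if it is inner, is not free, and lies in one window. It remains to count ordinary returns and returns of local symbols.

\subsection{Long Returns}

A {\em segment} is a maximal contiguous part of a window that contains no local symbol. An ordinary return is {\em long} if it does not lie in one segment, that is, if it encloses a local symbol. A long return of $a$ is {\em leading} if it starts in the segment that contains the first $a$, and {\em trailing} if it ends in the segment that contains the last $a$.

\begin{lemma}\label{lem:long}
Each layer has at most $\Ln$ leading and at most $\Ln$ trailing returns. In all layers together, at most $2\Ln$ long returns are neither leading nor trailing.
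\end{lemma}

\begin{proof}
Suppose $a$ occurs after a window, and a return of $a$ inside that window encloses a local symbol $y$. Then it encloses the last $y$, since otherwise $S$ would contain $ayaya$. This applies to leading returns. Those of one layer do not overlap, by Lemma~\ref{lem:layers}(3), so there are at most $\Ln$ of them. Trailing returns are symmetric.

Now consider the non-leading long returns whose symbol occurs after the window. Charge each to the earliest position that it encloses and that is the last occurrence of a local symbol. Suppose returns of $a$ and $c$ are charged to the same position, and that of $a$ starts earlier. By (\ref{eq:star}) it encloses the first $c$. As the return of $c$ is not leading, some earlier return of $c$ encloses a local symbol, and hence the last occurrence of that symbol. This occurrence lies inside the return of $a$ and precedes the charged position, a contradiction. So there are at most $\Ln$ such returns. Symmetrically, at most $\Ln$ non-trailing long returns have a symbol that occurs before the window. Every non-local symbol in a window occurs before or after it, and the lemma follows.
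\end{proof}

\subsection{A Lemma on Two Families of Intervals}

A {\em configuration} consists of points $1,\ldots,r$, where $r\ge1$, each carrying a pair of labels $(p_i,q_i)\neq(-1,-1)$, together with two sets $\LL,\RR$ of intervals of at least two points. They must satisfy:
\begin{itemize}
\item[(I1)] If $[i,j]\in\LL$ then $p_i>p_l$ for $i<l\le j$. If $[i,j]\in\RR$ then $q_j>q_l$ for $i\le l<j$.
\item[(I2)] If two intervals of $\LL\cup\RR$ {\em cross}, meaning that they are $[i,j]$ and $[i',j']$ with $i<i'\le j<j'$, then $[i,j]\notin\LL$ and $[i',j']\notin\RR$.
\end{itemize}
A point is {\em left-exposed} if it is the left end of every interval of $\LL$ that contains it. It is {\em right-exposed} if it is the right end of every interval of $\RR$ that contains it.

\begin{lemma}\label{lem:interval}
Every configuration satisfies $\Psi\le-1$, where
\[
\Psi=|\LL|+|\RR|+\sum_{i=1}^r\big(W(p_i,q_i)-2\big)+\sum_{i\ \mathrm{left\mbox{-}exposed}}(1-\pi_{p_i})+\sum_{i\ \mathrm{right\mbox{-}exposed}}(1-\pi_{q_i}).
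\]
\end{lemma}

\begin{proof}
By (\ref{eq:price}), each point contributes at most $-1$ to the three sums together. This settles $r=1$. For $r\ge2$ we produce a configuration with $r-1$ points and no smaller $\Psi$. In doing so we discard intervals that shrink to one point, and we identify intervals of the same family that become equal. Call a point an {\em $\LL$-root} if it is the left end of an interval of $\LL$, and an {\em $\RR$-root} if it is the right end of an interval of $\RR$.

\paragraph{Case 1: some point $i$ is not a root of either kind.}
Delete it. Conditions (I1) and (I2) persist and exposed points stay exposed, so it suffices to show that at most one interval is lost. A loss in $\LL$ comes from an interval $[u,i]\in\LL$ such that $[u,i-1]$ is a single point or belongs to $\LL$. If this happened for two values $u<u'$, then $[u,i-1]$ and $[u',i]$ would be crossing members of $\LL$. So $\LL$ loses at most one interval, and only if a member of $\LL$ ends at $i$. Likewise $\RR$ loses at most one, and only if a member of $\RR$ starts at $i$. By (I2) these two events cannot both occur.

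\paragraph{Case 2: every point is a root.}
Point 1 is not an $\RR$-root and point $r$ is not an $\LL$-root. Hence there is an $\LL$-root $i$ such that $i+1$ is an $\RR$-root. By (I1), $p_i>p_{i+1}$ and $q_i<q_{i+1}$. Merge these two points into one, labeled $(p_i,q_{i+1})$. Condition (I1) persists. By (I2), no member of $\LL$ ends at $i$ and no member of $\RR$ starts at $i+1$. A new crossing can only involve an interval that ended at $i$ and one that started at $i+1$, so (I2) persists as well.

A loss in $\LL$ comes from an interval $[i,j]\in\LL$ such that $[i+1,j]$ is a single point or belongs to $\LL$. If this happened for $j<j'$, then $[i,j]$ and $[i+1,j']$ would be crossing members of $\LL$. So $\LL$ loses at most one interval, and so does $\RR$. By (\ref{eq:super}), the first sum in $\Psi$ grows by at least 2. The other two sums do not decrease. Indeed, $i+1$ was not left-exposed, the merged point is left-exposed if $i$ was, and the symmetric statements hold on the right.
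\end{proof}

\subsection{Runs}

A symbol occurring in a segment is a {\em head} of the segment if its first occurrence lies there, a {\em tail} if its last occurrence lies there, and {\em passing} otherwise. No symbol is both a head and a tail, since it is not local. A {\em run} is a maximal contiguous part of a segment that contains no passing symbol. By (\ref{eq:star}), no return inside a segment encloses a passing symbol. Hence each head or tail of a segment appears in only one of its runs.

\begin{lemma}\label{lem:run}
Suppose a run contains $G$ ordinary returns. Let $E$ be the set of its symbols, and $E'$ the set of its heads that have a leading return and its tails that have a trailing return. Then
\[
G+1+\sum_{a\in E'}(1-\pi_{h(a)})\le\sum_{a\in E}(2-\omega_{h(a)}).
\]
\end{lemma}

\begin{proof}
We first record two facts about the run.
\begin{itemize}
\item[(R1)] It does not contain $bdbd$ with $b$ a head and $d$ a tail, because $d$ also occurs before the segment.
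\item[(R2)] If it contains $bcb$, where $b,c$ are both heads or both tails, then $h(c)\le h(b)$. For heads, $c$ occurs again after the segment. If $h(c)>h(b)$, then $c$ is confined to the $(h(b)+1)$-interval in which $b$ begins, and $b$ occurs after that interval. This gives $bcbcb$. Tails are symmetric.
\end{itemize}

We build a configuration. Its points, from left to right, are the first occurrences of heads $b$, labeled $(h(b),-1)$, and the last occurrences of tails $d$, labeled $(-1,h(d))$. By (\ref{eq:star}), every return in the run encloses a point.

Consider an ordinary return of a head $b$ in the run. Let $j$ be the last point that it encloses, and let $i$ be the last point up to $j$ with $p_i\ge h(b)$. Such a point exists, and it is not before the first $b$. By (R2), $p_i=h(b)$. Since the return is not free, $i$ is not enclosed by it, so $i<j$. Put $[i,j]$ in $\LL$. Two returns giving the same interval would have the same layer and class and would overlap, so by Lemma~\ref{lem:layers}(3) the intervals are distinct. Define $\RR$ symmetrically from the ordinary returns of tails. Then $|\LL|+|\RR|=G$ and (I1) holds.

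To verify (I2), let $i<i'\le j<j'$, and suppose $[i,j]\in\LL$ comes from a return of $b$. That return ends between points $j$ and $j+1$. If $[i',j']\in\LL$ comes from a head $c$, then $h(c)=p_{i'}<p_i=h(b)$. But $c$ occurs at or before point $i'$ and also after point $j'$, so the run contains $cbc$, contrary to (R2). If $[i',j']\in\RR$ comes from a return of a tail $d$, then that return starts between points $i'-1$ and $i'$, and the last $d$ is at or after point $j'$. So the first $b$, the start of the return of $d$, the end of the return of $b$, and the last $d$ form $bdbd$, contrary to (R1). Two members of $\RR$ are handled like two members of $\LL$.

Finally, the point of a head $b\in E'$ is left-exposed. Otherwise the run contains $cbc$ for some head $c$. Then $b$ occurs again later in the window and $c$ occurs after the window, giving $cbcbc$. Likewise the point of a tail in $E'$ is right-exposed. The claim now follows from Lemma~\ref{lem:interval}.
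\end{proof}

\subsection{The Upper Bound of Theorem~\ref{thm:main}}

Three kinds of returns have not yet been counted.

First, there are returns of local symbols that enclose another local symbol. Their number plus $\Ln$ is the length of the local subsequence of $S$ after removing repetitions. A window has length $O(8^\alpha)$ and $\alpha(m)=O(\log\log m)$, so by the Hart--Sharir bound this length is $O(\Ln\log\alpha)$.

Second, there are the remaining returns of local symbols, and the returns of passing symbols inside a segment. By (\ref{eq:star}), what such a return encloses is exactly one run. So there is at most one of them per run.

Third, there are the ordinary returns inside runs.

Let $L_h\le2\Ln$ be the number of leading and trailing returns in layer $h$. Each non-local symbol is a head of one run and a tail of one run. Summing Lemma~\ref{lem:run} over all runs shows that the returns of the second and third kinds, together with the leading and trailing returns, number at most
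\[
\sum_h2N_h(2-\kappa_h+x)+\sum_h\pi_hL_h .
\]
Adding the bounds from Lemmas~\ref{lem:layers} and~\ref{lem:long} gives
\begin{align*}
|S|&\le\sum_h\big[(2\kappa_h-2)+2+2(2-\kappa_h+x)\big]N_h+\Big[2\sum_h\pi_h+O(\log\alpha)\Big]\Ln+O(\alpha J|S|/P)\\
&\le(2x+4)(n-\Ln)+\big[2(1-\epsilon)\alpha+O(\log\alpha)\big]\Ln+O(\alpha^2n/4^\alpha).
\end{align*}
Take $\epsilon$ to be a large enough constant multiple of $\log\alpha/\alpha$. The coefficient of $\Ln$ in the second term is then at most $2\alpha\le2x+4$. Hence $\lambda_3(n)\le(2\abar(n)+4)n+O(n\log\alpha/\alpha)$.

\section{The Lower Bound}\label{sec:lower}

We first lay out the ends of the symbols, and afterwards connect them one layer at a time. The connecting step is a form of the shuffling operation used in~\cite{HS86,WS88,Pettie15}, applied to both ends of a symbol as in~\cite{Nivasch10}. The scaffolds below play the same role as the blocked sequences of Nivasch~\cite{Nivasch10} and Geneson~\cite{Geneson14}. We construct them from scratch because we need control over their ends. Throughout this section $C=\alpha^2$.

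\subsection{Fragments, Scaffolds, and Gluing}

A {\em fragment} is a sequence in which each symbol is designated a {\em head}, a {\em tail}, or {\em complete}, and each head or tail $a$ has a label $h(a)$. We require:
\begin{itemize}
\item[(F1)] There is no $ababa$ on two complete symbols.
\item[(F2)] There is no $bzbz$ with $b$ a head and $z$ not a head, and no $zdzd$ with $d$ a tail and $z$ not a tail.
\item[(F3)] If $aca$ occurs, where $a,c$ are both heads or both tails, then $h(c)<h(a)$.
\end{itemize}
A concatenation of fragments over disjoint alphabets is a fragment.

A {\em $(k,w)$-scaffold} is an $ababa$-free sequence $U$ with some number $F$ of disjoint contiguous {\em zones}, such that:
\begin{itemize}
\item[(U1)] Each zone consists of $2w$ distinct symbols, namely $w$ last occurrences followed by $w$ first occurrences.
\item[(U2)] $\|U\|\le(1+1/C)Fw$.
\item[(U3)] Outside the zones there are at least $(2k+2)Fw$ occurrences and at most $2F$ repetitions.
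\end{itemize}

Let $\Pi$ be a fragment with largest label $h$, having $w$ heads and $w$ tails with that label. By (F3) these heads do not interleave with each other, so they are linearly ordered, and so are the tails. To {\em glue} $\Pi$ along $U$, replace each zone with a fresh copy of $\Pi$. In the copy, rename the label-$h$ heads, in order, to the $w$ symbols that began in the zone, and the label-$h$ tails, in order, to the $w$ symbols that ended there. Declare all symbols of $U$ complete.

\begin{lemma}\label{lem:glue}
Gluing produces a fragment. It has at most $4F$ repetitions apart from those inside the copies of $\Pi$.
\end{lemma}

\begin{proof}
There are at most $2F$ repetitions outside the copies and at most $2F$ at their boundaries. Conditions on two symbols not in $U$ are inherited from $\Pi$, or are trivial if the symbols lie in different copies.

Let $z$ be a symbol of $U$ and $y$ a symbol not in $U$. Any forbidden pattern on $y,z$ contains $yzy$, or else $y$ is a head and the pattern is $yzyz$, or $y$ is a tail and it is $zyzy$. In every case $yzy$ occurs, so $z$ appears in the copy of $\Pi$ containing $y$. By symmetry suppose that $z$ appears there as a head. Then no $z$ precedes the copy. If $y$ is a head, then $h(y)<h$ and $yzy$ violates (F3) in $\Pi$. If $y$ is a tail or is complete, the forbidden pattern contains $zyzy$. This lies inside the copy and violates (F2) in $\Pi$.

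Now let $z,z'$ be symbols of $U$. Suppose one ends and the other begins in the same zone. Then an alternation of length five would put a pattern $bdbd$, with $b$ a head and $d$ a tail, inside that copy, contrary to (F2). In all other cases gluing merely replaces some occurrences of $z$ and $z'$ by several consecutive ones, as far as the projection onto $\{z,z'\}$ is concerned. This creates no new alternation.
\end{proof}

\begin{lemma}\label{lem:scaffold}
For all $k\ge0$ and $w\ge1$ there is a $(k,w)$-scaffold. If $k\ge2$, its number of zones $F_k(w)$ is at most $a_{k,Cw}$.
\end{lemma}

\begin{proof}
Consider the sequence
\[
V=d_w\cdots d_1\;[\,d_1\cdots d_w\;b_w\cdots b_1\,]\;b_1\cdots b_w .
\]
In every scaffold that we build, the zones are the copies of the bracketed part.

For $k=0$, concatenate $F_0(w)=Cw$ disjoint copies of $V$. Identify $b_i$ in copy $u$ with $d_i$ in copy $u+w+1-i$, whenever the latter copy exists. Suppose $i>j$. If $b_i$ and $b_j$ lie in the same copy, then $b_i$ ends sooner, and their longest alternation is at most $b_ib_jb_ib_j$. Two symbols that end in the same copy are symmetric. Any other two symbols form at most $abab$. There are at most $F_0(w)w+w^2$ symbols, and repetitions outside the zones occur only between copies. So (U1)--(U3) hold.

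To pass from $k$ to $k+1$, regard $V$ as a fragment in which $b_i$ is a head and $d_i$ a tail, both labeled $i$. Begin with $g_0=4$ disjoint copies of $V$, and eliminate the labels $w,w-1,\ldots,1$ in turn. After $t$ steps the fragment contains $g_t$ copies of $V$, and so $g_t$ heads and $g_t$ tails of each remaining label. Glue it along a $(k,g_t)$-scaffold. Thus
\begin{equation}\label{eq:g}
g_{t+1}=g_t\,F_k(g_t),\qquad F_{k+1}(w)=g_w .
\end{equation}
In the end all symbols are complete, so the sequence is $ababa$-free. Gluing adds no occurrence of a head to its left and none of a tail to its right, so (U1) holds.

Per copy of $V$, each step creates at most $1+1/C$ complete symbols, at least $2k+2$ occurrences outside the brackets, and at most $4/g_t$ repetitions outside the brackets. The sequence $V$ itself has $2w$ occurrences and no repetition outside its bracket. Since $\sum_t4/g_t\le2$, we obtain (U2) and (U3) for $k+1$. The bound on $F_k(w)$ is derived from (\ref{eq:g}) in Appendix~\ref{app}.
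\end{proof}

\subsection{From Trees to Fragments}

\begin{lemma}\label{lem:gadget}
Let $T$ be a $(p,q)$-tree with root $b$, and let $T'$ be a disjoint $(q,p)$-tree with root $d$. Make $b$ a head and $d$ a tail, and let heads and tails alternate along the edges of the trees. There is a repetition-free fragment $\Gamma(T,T')$ on these $r=|T|+|T'|$ labeled symbols that has length $3r-2$, begins with $d$, and ends with $b$. All its other heads have labels less than $p$, and all its other tails have labels less than $q$.
\end{lemma}

\begin{proof}
Use induction on $r$. If $T$ is a single node, let $X=b$. Otherwise let $q'<q$ be the largest label of a child of $b$. The subtree $T_2$ at that child is a $(q',p)$-tree, and the remainder $T_1$ of $T$ is a $(p,q')$-tree. Let $X=\Gamma(T_1,T_2)$. In both cases $X$ has length $3|T|-2$ and ends with $b$, its tails have labels less than $q$, and its heads other than $b$ have labels less than $p$. Define $Y$ symmetrically from $T'$, so that it begins with $d$. Put
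\[
\Gamma(T,T')=d\,X\,Y\,b .
\]
The length, the absence of repetitions, and the bounds on labels are immediate. The pattern forbidden by (F2) begins with a head and ends with a tail. It cannot use the outer $d$ or $b$, so it would lie within $X$ or within $Y$. A new pattern $aca$ has $a\in\{b,d\}$, and it satisfies (F3) by the bounds on labels.
\end{proof}

Now let $x=\abar(n)$. For a fragment $\Pi$ with labels less than $J$, let $\size(\Pi)$ count each complete symbol as 1 and each head or tail as $\frac12$. Let $\langle\Pi\rangle$ be its length minus its number of repetitions. Define its {\em surplus} to be
\[
\sigma(\Pi)=\langle\Pi\rangle+\sum_{a\ \mathrm{head\ or\ tail}}(\kappa_{h(a)}-1)-(2x+4)\size(\Pi).
\]
For example, $\sigma(\Gamma(T,T'))=\wt(T)+\wt(T')-2$.

\begin{lemma}\label{lem:seed}
There is a fragment $\Pi$ with at most $9\alpha^4$ symbols, with equally many heads and tails of each label, and with $\kappa_h\ge\alpha/2$ for each label $h$ that it uses, such that $\sigma(\Pi)\ge-O(\log\alpha/\alpha)\cdot\size(\Pi)$.
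\end{lemma}

\begin{proof}
Take $H$, $p$, and $T$ from Lemma~\ref{lem:goodtree}, and let $y$ be a new complete symbol.

In case (a), let $\Gamma_1,\ldots,\Gamma_t$ be $t=\alpha^2$ disjoint copies of $\Gamma(T,T)$, and put
\[
\Pi=y\,\Gamma_1\,y\,\Gamma_2\cdots y\,\Gamma_t\,y .
\]
This is a fragment, since $y$ does not occur inside any $\Gamma_j$. Its size is $t|T|+1$, and its surplus is $t(2\wt(T)-1)-(2x+3)\ge-2t|T|/\alpha-O(\alpha)$.

In case (b), let $t=\min\{p-H+1,\alpha^2\}$. For $1\le j\le t$, let $T_j$ be $T$ with its root relabeled $H+j-1$. This label is at most $p$, so $\wt(T_j)\ge\wt(T)$. Let $\Gamma_j=\Gamma(T_{t+1-j},T_j)$, on disjoint alphabets, with root head $b_j$ and root tail $d_j$. Put
\[
\Pi=d_t\cdots d_1\;\,y\,\Gamma_1\,y\,\Gamma_2\cdots y\,\Gamma_t\,y\;\,b_t\cdots b_1 .
\]
The labels of $b_1,\ldots,b_t$ decrease, those of $d_1,\ldots,d_t$ increase, and all of them exceed every non-root label. Hence (F3) holds. The prefix $d_t\cdots d_1$ has no head or complete symbol before it, and the suffix $b_t\cdots b_1$ has no tail or complete symbol after it. So neither can take part in a pattern forbidden by (F2), and $\Pi$ is a fragment. Its size is at least $t$, and
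\[
\sigma(\Pi)\ge t(2\wt(T)-2)+(3t+1)-(2x+4)=\frac{2t\alpha}{p}-(2x+3).
\]
If $t=\alpha^2$, this is at least $-O(\alpha)$. Otherwise $t=p-H+1\ge\alpha/2$, and it is at least $-2H-4$.

In both cases every tree is used once with a head at its root and once with a tail at its root, so heads and tails are balanced. All labels are at most $p$, and there are at most $2t|T|+1\le9\alpha^4$ symbols.
\end{proof}

\subsection{The Lower Bound of Theorem~\ref{thm:main}}

Let $\Pi_0$ be the concatenation of $C$ disjoint copies of the fragment from Lemma~\ref{lem:seed}. Eliminate its labels from the largest to the smallest. When the largest remaining label is $h$, with $w\ge C$ heads and $w$ tails, glue along a $(\kappa_h-2,w)$-scaffold. Let $S$ be the final sequence. It is $ababa$-free by Lemma~\ref{lem:glue}.

\paragraph{Length.}
Consider one step, turning $\Pi$ into $\Pi'$ with a scaffold of $F$ zones. By (U3) it adds at least $2Fw(\kappa_h-1)$ occurrences, which is exactly what the eliminated heads and tails contributed to the sum in the definition of surplus. It adds at most $4F$ repetitions. By (U1) and (U2), $0\le\size(\Pi')-F\size(\Pi)\le Fw/C$. Therefore
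\[
\sigma(\Pi')\ge F\big(\sigma(\Pi)-4-(2x+4)w/C\big)\ge F\big(\sigma(\Pi)-O(w/\alpha)\big).
\]
Measured per copy of $\Pi_0$, the values of $w$ over all steps add up to at most $\size(\Pi_0)$. It follows that $\sigma(S)\ge-O(\log\alpha/\alpha)\|S\|$, that is,
\begin{equation}\label{eq:length}
\langle S\rangle\ge\big(2\abar(n)+4-O(\log\alpha/\alpha)\big)\,\|S\| .
\end{equation}

\paragraph{Alphabet size.}
We claim that just before label $h$ is eliminated, the fragment has at most $\sqrt{n_{h+1}}$ symbols. By Lemma~\ref{lem:descent}, $n_{h+1}>2^{\alpha/2}$ for every label in use. Since $\|\Pi_0\|\le9\alpha^6$, the claim holds at the start. Suppose there are $z\le\sqrt{n_{h+1}}$ symbols before the step for $h$, and let $k=\kappa_h-2$. Afterwards there are at most $zF_k(w)\le z\,a_{k,Cz}\le a_{k,Cz+1}$. As $Cz+2<n_{h+1}$, the minimality of $n_{h+1}$ gives
\[
a_{k,Cz+1}^2\le a_{k,Cz+2}<n_h .
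\]
So the new fragment has at most $\sqrt{n_h}$ symbols. The $n_h$ increase as $h$ decreases, so the claim follows, and finally $\|S\|\le\sqrt n$.

Remove the repetitions from $S$ and concatenate $\lfloor n/\|S\|\rfloor$ copies over disjoint alphabets. Between $n-\sqrt n$ and $n$ symbols are used, so (\ref{eq:length}) gives $\lambda_3(n)\ge(2\abar(n)+4)n-O(n\log\alpha/\alpha)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Corollary~\ref{cor:table}}\label{sec:cor}

Deleting the rarest symbol from an extremal sequence, and then any repetitions, shows that $0\le\lambda_3(n+1)-\lambda_3(n)=O(\alpha)$. We may therefore evaluate Theorem~\ref{thm:main} at $n=a_{i,j}+1$. Put $\rho=j-2$. By Lemma~\ref{lem:descent}, $\kappa_h=\alpha=i+1$ for $h<\rho$, and $\kappa_h=O(\log i)$ for $h\ge\rho$.

Write $x=\alpha-\delta$. For $p<\rho$, the value $B_x(p,p)$ is $\delta\binom{2p+1}{p}$ if $\delta\ge0$, and $\delta$ otherwise. Among these $p$, the strongest inequality in (\ref{eq:abar}) is the one for $p=\rho-1$. Let $\theta=\min\{1,\alpha/(\rho-1)\}-\frac12$. That inequality is tight when
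\[
\delta=2\theta\Big/\binom{2\rho}{\rho}\quad\mbox{if }\theta\ge0,\qquad\qquad\delta=\theta\quad\mbox{if }\theta<0 .
\]
For this $\delta$ we have $B_x(\rho,\rho)\le\kappa_\rho-x+2\le-\frac12$. By Lemma~\ref{lem:trees}(2), the inequalities for $p\ge\rho$ hold too. Hence $\abar(n)=\alpha-\delta$ and $\lambda_3(n)/n=2i+6-2\delta+O(\log i/i)$.

If $\rho-1\le\alpha$, then $2\delta=2/\binom{2\rho}{\rho}$. If $\alpha<\rho-1\le2\alpha$, then $\delta$ is exponentially small in $i$. If $\rho-1>2\alpha$, then $-2\delta=1-2i/j+O(1/i)$. In each range we obtain the stated formula.

Since $|\abar(n)-\alpha(n)|\le\frac12$, all limit points of $\lambda_3(n)/n-2\alpha(n)$ lie in $[3,5]$. On the range $a_{i,3}<n\le a_{i+1,3}$ we have $\alpha(n)=i+1$. By the case $j=3$, the quantity moves across this range from $3+o(1)$ to $5+o(1)$, and it does so in steps of size $o(1)$. So every point of $[3,5]$ is a limit point.

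\section{Discussion and Open Problems}\label{sec:open}

The constants 3 and 5 depend on the chosen version of $\alpha$, but Theorem~\ref{thm:main} estimates $\lambda_3(n)/n$ itself, with an error that tends to zero. We have not determined the true size of that error.

Our results concern order 3 only, and leave the other lines of (\ref{eq:known}) as they are. At order 3 a return cannot enclose a symbol that is merely passing by, which is why the whole problem reduces to the ends of symbols. At higher orders it can, so Lemma~\ref{lem:interval} would have to be replaced with a statement about middle occurrences. We do not know whether that problem has an equally explicit solution.

Two questions remain at order 3. One is to find the analogue of Theorem~\ref{thm:main} for sequences made of $m$ blocks, with error $o(n+m)$. The other is how much of $\lambda_3(n)$ can be realized by the lower envelope of $n$ line segments. Wiernik and Sharir~\cite{WS88} realize a constant fraction, and we do not know whether the fragments of Section~\ref{sec:lower} can be drawn with straight segments.

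\appendix

\section{Estimates of Ackermann's Function}\label{app}

Straightforward inductions show that $a_{i,j}$ is increasing in $j$ and non-decreasing in $i$, that $a_{i,j}\ge2^j$, and that $a_{i,2}=2^{i+1}$. For $i\ge2$ it follows that $a_{i,j+1}\ge a_{i,j}^2$ and $a_{i,3}\ge2^{2^{i+1}}$. In particular $\alpha(m)=O(\log\log m)$.

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Let $\phi_k(m)=\min\{j\mid a_{k,j}\ge m\}$. This function is non-decreasing and at most $\lceil\log m\rceil$ for $m\ge2$, so $n_{h+1}<n_h$. For $k\ge2$ and $w=a_{k+1,j}$ we have $a_{k,w}<a_{k+1,j+1}<a_{k,w+1}$. Hence
\begin{equation}\label{eq:phi}
\phi_k(a_{k+1,j+1}+1)=a_{k+1,j}+1 .
\end{equation}
If $\kappa_h=k+2$, then $n_{h+1}=\phi_k(n_h)$ and
\[
a_{k+1,3}+1\le n_h\le a_{k+2,3}<a_{k+1,\,2^{k+3}+1}.
\]
The lower bound and (\ref{eq:phi}) give $n_{h+1}\ge a_{k+1,2}+1>2^{\kappa_h}$. The upper bound and (\ref{eq:phi}) show that at most $2^{k+3}$ terms of the descent have $\kappa_h=k+2$. Summing over $k\le\alpha-2$ gives $J<2^{\alpha+2}$. Finally, if $3\le j\le2^{i+2}$ then $a_{i,3}<a_{i,j}+1\le a_{i+1,3}$, so the last claim follows by iterating (\ref{eq:phi}) with $k=i-1$.
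\end{proof}

\begin{proof}[Proof of the bound on $F_k(w)$ in Lemma~\ref{lem:scaffold}]
We only use $C\ge7$. For $k=0$, recurrence (\ref{eq:g}) reads $Cg_{t+1}=(Cg_t)^2$, so $F_1(w)\le(4C)^{2^w}\le2^{2^{Cw}}$.

Now let $k\ge1$, and suppose $Cg_t\le u=a_{k+1,j}$. If $k=1$, then $Cg_{t+1}\le u\,2^{2^u}\le a_{2,j+2}$. If $k\ge2$, then by induction on $k$ we have $Cg_{t+1}\le u\,a_{k,u}=a_{k+1,j+1}$. Since $Cg_0=4C\le2^{C-2}\le a_{k+1,C-2}$, we conclude that
\[
F_{k+1}(w)=g_w\le a_{k+1,\,C-2+2w}\le a_{k+1,\,Cw}.\qedhere
\]
\end{proof}

\end{document}
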